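# Quasinormal spectra of a wormhole family at high overtone number: a quantization law and an exact redshift

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scalar and axial quasinormal modes (QNMs) of the generalised Bronnikov–Ellis wormholes have so far been computed numerically, a few overtones at a time. We determine the whole spectrum outside a bounded region of the frequency plane. For each multipole it consists of one string of simple modes and its mirror image, obeying

$$\omega_pL=\tfrac{\pi}{2}\left(p\pm\tfrac12\right)+\tfrac i2\ln(2\sin\pi\kappa)+o(1),$$

with an explicit complex length $L$ and exponent $\kappa$. We prove this for the ultrastatic family with any even $n$, for the $n=2$ wormhole of any mass, for $n\ge4$ with $|M|\le b_0/4$, and for the wormhole with $g_{00}=-(1-2M/r)$. Explicit corrections in the ultrastatic case agree with published low-multipole overtones at the per cent level. For the massive $n=2$ wormhole, the high overtones are redshifted by exactly $(1-e^{-2\pi M/b_0})\,b_0/(2\pi M)$. They approach this law at a rate that determines $M/b_0$, so a single multipole separates the mass from the throat radius.

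## I. Introduction and summary

The traversable wormhole of Ellis and Bronnikov [1] is the simplest member of the Morris–Thorne class [2] and a standard model of a black hole mimicker. It has been generalised by changing the shape of the throat [3,4], and it has been studied with a mass [5] and with a prescribed redshift function [6]. Quasinormal ringing is one of the main proposed ways of telling such geometries apart.

Barman Maji and Kar [7] computed up to four overtones for these spacetimes. They found that $\mathrm{Re}\,\omega$ falls with the overtone number for $n=2$ and rises for $n>2$. They also found that a mass $M$ lowers all computed frequencies by nearly the same factor, fitted by $\exp[-\pi M/(1+0.8M)]$. They left open the structure of the full spectrum and the origin of this fit. For $n=2$, longer numerical lists are available [8–11], reaching the eighth overtone in [11]. We know of no high-overtone law for the family.

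We have two aims.

- *We find every QNM of large modulus, with error bounds, and prove that there are no others* (Theorems 1 and 2).
- *We derive the high-overtone redshift in closed form and show that it cannot be absorbed into the throat radius* (Theorems 1 and 3).

The ingredients of the method have a long history. High-frequency reflection is governed by complex singular points [12]. Matching to Bessel functions at a singularity is the method of Motl and Neitzke for black holes [13], and corrections to it were obtained in [14]. Closest to our setting, Jia and Liu [15] recently related rays of overtones to complex poles of a double-barrier potential. They work in an independent-barrier approximation and note that the global Stokes problem remains to be analysed. Here we solve that global problem for the wormhole potentials, uniformly up to the branch cut.

Section II reviews the geometries. Section III states the spectral results, Section IV draws inferences from them, and Section V treats the redshift. Section VI contains closing remarks. The proofs are in Appendices A–C.

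## II. A brief review of the geometries

We set $b_0=1$ unless it is displayed.

### A. The two families

Family I has an even integer $n\ge2$ and a mass $M$:

$$ds^2=-e^{f}dt^2+e^{-f}\left[dl^2+(1+l^n)^{2/n}d\Omega^2\right],\qquad f=2M\left(\arctan l-\tfrac\pi2\right).\tag{1}$$

It is ultrastatic for $M=0$. Family II consists of two copies of $r\ge1$, joined at the throat, with $0<2M<1$:

$$ds^2=-\left(1-\frac{2M}{r}\right)dt^2+\frac{dr^2}{1-r^{-2}}+r^2d\Omega^2 .\tag{2}$$

### B. Effective potentials

Write either metric as $N(-dt^2+dx^2)+R^2d\Omega^2$, with tortoise coordinate $x\in\mathbb R$. The scalar and axial equations of [7] are then

$$\psi''+(\omega^2-V)\psi=0,\qquad V=\lambda\frac{N}{R^2}+\frac{(R^\sigma)''}{R^\sigma}.\tag{3}$$

For scalar perturbations, $\sigma=1$ and $\lambda=m(m+1)$. For axial perturbations, $\sigma=-1$ and $\lambda=(m-1)(m+2)$ with $m\ge2$. Here $m$ is the multipole number.

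For $\omega>0$, let $\psi_\pm\sim e^{\pm i\omega x}$ as $x\to\pm\infty$. The QNMs are the zeros of the analytic continuation of

$$W(\omega)=\psi_-\psi_+'-\psi_-'\psi_+ .$$

The operator $-\partial_x^2+V$ equals $\mathcal A^\dagger\mathcal A+\lambda N/R^2\ge0$, with $\mathcal A=\partial_x-\sigma R'/R$, so Eq. (3) has no growing modes. The spectrum is symmetric under $\omega\to-\bar\omega$. We therefore work in the closed quadrant

$$\mathcal Q=\{\omega\neq0:\ -\pi/2\le\arg\omega\le0\},$$

which includes the right-hand side of the usual branch cut.

## III. Results: the quasinormal spectra

### A. The quantization law

Define

$$\Lambda_p=\frac\pi2\left(p+\frac\sigma2\right)+\frac i2\ln(2\sin\pi\kappa),\tag{4}$$

and take $L$, $\kappa$ and $\epsilon_p$ from Table I.

| Geometry | $L$ | $\kappa$ | $\epsilon_p$ |
|---|---|---|---|
| I, $M=0$, any even $n$ | $e^{i\pi/n}$ | $1/n$ | $\ln p/p$ |
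| I, $n=2$, any $M\ne0$ | $2\pi iM/(1-e^{-2\pi M})$ | $1/2$ | $p^{-1/(1+M^2)}$ |
| I, $n\ge4$, $\lvert M\rvert\le1/4$ | $e^{\pi M}\int_0^{e^{i\pi/n}}\cosh(2M\arctan l)\,dl$ | $1/n$ | $\ln p/p$ |
| II, $0<M<1/2$ | $A+iB$ | $2/5$ | $p^{-2/5}$ |

*Table I. Data entering the quantization law.*

In the last row,

$$A=\int_0^{2M}\frac{r^{3/2}\,dr}{\sqrt{(2M-r)(1-r^2)}},\qquad B=\int_{2M}^{1}\frac{r^{3/2}\,dr}{\sqrt{(r-2M)(1-r^2)}}.\tag{5}$$

**Theorem 1.** *Fix a geometry in Table I, a multipole and a type of perturbation. Outside a sufficiently large disc, the QNMs in $\mathcal Q$ are simple and form exactly one sequence $\omega_p$, $p\ge p_0$, with*

$$\omega_pL=\Lambda_p+O(\epsilon_p).\tag{6}$$

*If the geometry is reflection symmetric, the mode $\omega_p$ has parity $(-1)^p$.*

The proof is in Appendices A.1 and B. Geometrically, $2L$ is the tortoise distance between two complex zeros $x_\pm$ of the areal radius, near which $R\sim(x-x_\pm)^\kappa$. These two points act as mirrors with reflection amplitude of modulus $2\sin\pi\kappa$.

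### B. Corrections in the ultrastatic case

Let $\Psi=\Gamma'/\Gamma$, let $\gamma_E$ be Euler's constant, and put $\rho=\sigma\kappa$. Define

$$T(\gamma)=-\frac{\pi^{3/2}e^{-i\pi\gamma/2}\,\Gamma\!\left(\frac{1-\gamma}2\right)}{2\sin(\pi\rho)\,\Gamma\!\left(1-\frac\gamma2\right)\Gamma\!\left(\frac{1-\gamma}2+\rho\right)\Gamma\!\left(\frac{3-\gamma}2-\rho\right)}.\tag{7}$$

**Theorem 2.** *For family I with $M=0$,*

$$\omega_pe^{i\pi/n}=\Lambda_p-\frac{d_p}{2\Lambda_p}+E\,\Lambda_p^{2/n-2}+O\!\left(\frac{\ln^2p}{p^2}\right).\tag{8}$$

*For $n\ge4$, $E=\frac i2\lambda n^{-2/n}\,T(2-\frac2n)$ and*

$$d_p=\frac{n-1}{n^2}\left[\ln\frac{2\Lambda_p}{n}-\frac{i\pi}2-\frac{n-1}2-\gamma_E-\frac{\Psi(\frac1n)+3\Psi(1-\frac1n)}{2}\right]-\lambda e^{2\pi i/n}\frac{\Gamma(\frac1n)\Gamma(1-\frac2n)}{n\,\Gamma(1-\frac1n)}.\tag{9}$$

*For $n=2$, $E=0$ and*

$$d_p=\frac{1+2\lambda}{4}\left[\ln(16\Lambda_p)+\gamma_E-\frac{i\pi}2\right]-\frac18-\frac{(1-\sigma)\lambda}2 .\tag{10}$$

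The proof is in Appendices A.2 and C.1.

## IV. Inferences drawn from the spectra

For the ultrastatic family, Eq. (6) gives

$$\omega_{p+1}-\omega_p\ \longrightarrow\ \frac{\pi}{2b_0}\,e^{-i\pi/n}.\tag{11}$$

This accounts for the main trends reported in [7].

- For $n=2$ the string is vertical, and $\mathrm{Re}\,\omega_p\to\ln2/(2b_0)$.
- For $n\ge4$, $\mathrm{Re}\,\omega_p$ gains $(\pi/2b_0)\cos(\pi/n)$ per overtone, which increases with $n$.
- The spacing of the damping rates is $(\pi/2b_0)\sin(\pi/n)$, which decreases with $n$.

The direction of the string gives $n$ and its spacing gives $b_0$. The high overtones of any one multipole thus identify the ultrastatic geometry.

In every case of Table I, the theorem also excludes purely imaginary modes of arbitrarily large damping.

Table II compares the formulas with published frequencies. The last two columns are direct evaluations of Eqs. (4) and (8), with no fitted parameter. The label $p$ in Eq. (4) is taken equal to the published overtone number.

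| $n$ | Type | $m$ | $p$ | Published | Eq. (4) | Eq. (8) |
|---|---|---|---|---|---|---|
| 2 | scalar | 0 | 1 | $2.177+0.467i$ | $2.356+0.347i$ | $2.174+0.449i$ |
| 2 | scalar | 1 | 3 | $4.934+0.633i$ | $5.498+0.347i$ | $4.947+0.553i$ |
| 4 | scalar | 0 | 1 | $2.270+0.251i$ | $2.356+0.173i$ | $2.288+0.238i$ |
| 6 | scalar | 0 | 2 | $3.895+0.032i$ | $3.927$ | $3.897+0.028i$ |
| 6 | scalar | 2 | 4 | $7.287+0.435i$ | $7.069$ | $7.272+0.443i$ |
| 8 | scalar | 0 | 2 | $3.910-0.107i$ | $3.927-0.134i$ | $3.908-0.112i$ |
| 8 | scalar | 2 | 4 | $7.362+0.214i$ | $7.069-0.134i$ | $7.355+0.225i$ |
| 8 | axial | 2 | 4 | $5.771+0.102i$ | $5.498-0.134i$ | $5.768+0.114i$ |

*Table II. Values of $\omega_pe^{i\pi/n}$ for $M=0$. The published frequencies are from [9] for $n=2$ and from [7] otherwise.*

Every entry agrees to better than 2%. The expansion is not uniform in $m$, so higher multipoles require higher overtones.

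## V. Redshift

### A. The Bronnikov–Ellis wormhole with asymptotic mass

For $n=2$, with $b_0$ restored, Theorem 1 reads

$$\omega_p=\frac{1-e^{-2\pi M/b_0}}{4\pi M}\left[\ln2-i\pi\left(p+\frac\sigma2\right)\right]+o(1).\tag{12}$$

The limiting real part and the spacing are therefore multiplied by the same factor, for every multipole and both types of perturbation:

$$Z(M)=\frac{1-e^{-2\pi M}}{2\pi M}=e^{-\pi M}\,\frac{\sinh\pi M}{\pi M}.\tag{13}$$

The factor $e^{-\pi M}$ explains why the fit of [7] works at small mass. After the rescaling $x\to e^{-\pi M}x$, Eq. (3) is invariant under $(l,M)\to(-l,-M)$, which exchanges the two ends (see also [5]). In the variable $l$ the coefficients are analytic in $M$, so a simple mode off the cut depends analytically on $M$. Hence $e^{\pi M}\omega(M)$ is even in $M$, and

$$\omega(M)=\omega(0)\,e^{-\pi M}\left[1+O(M^2)\right].$$

The coefficient of $M^2$ depends on the mode. The fit assigns it the value $0.8\pi$, while Eq. (13) gives $\pi^2/6$. In the opposite regime of large $m$, the standard eikonal formula $\mathrm{Re}\,\omega\simeq m\max(\sqrt N/R)$ gives the factor $e^{-2M\,\mathrm{arccot}\,2M}/\sqrt{1+4M^2}$, with coefficient $2$. At large mass the fit tends to a positive constant, whereas $Z\sim1/(2\pi M)$.

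Equation (12) alone would allow a massive wormhole to imitate a massless one of radius $b_0/Z$. This is the degeneracy pointed out in [7]. The next term removes it.

**Theorem 3.** *For $n=2$ and $M\neq0$, put $\gamma=1/(1+iM)$ and $\delta=\mathrm{Re}\,\gamma=1/(1+M^2)$. Then*

$$\omega_pL=\Lambda_p+G(M)\,p^{-\gamma}+G(-M)\,p^{-\bar\gamma}+O\!\left(p^{-2\delta}+p^{-1}\ln p\right),\tag{14}$$

*where, with principal powers,*

$$G(M)=\frac{i\pi^{3/2}\gamma^2}{8}\left[\frac1{2+iM}+\frac{\lambda}{1+i(1-\sigma)M}\right]\frac{\Gamma(\frac{1-\gamma}2)}{\Gamma(1-\frac\gamma2)^3}\,e^{i\pi\gamma/2}\left(\frac{M(1+iM)}{\sinh\pi M}\right)^{\gamma}.\tag{15}$$

*Consequently, for every $M$ including $M=0$,*

$$\lim_{p\to\infty}\frac{\ln|\omega_pL-\Lambda_p|}{\ln p}=-\frac{1}{1+M^2/b_0^2}.\tag{16}$$

*Among the $n=2$ wormholes with $M\ge0$, any tail of the spectrum of one multipole determines both $M$ and $b_0$.*

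The proof is in Appendix C.2. The deviations from Eq. (12) trace an elliptical spiral whose phase is linear in $\ln p$.

### B. The geometry with a chosen redshift function

For family II, the asymptotic spacing is $\pi/[2(A+iB)]$. The integrals (5) can be written as

$$A=4M^2\!\int_0^1\!\frac{\tau^{3/2}d\tau}{\sqrt{(1-\tau)(1-4M^2\tau^2)}},\qquad B=\int_0^\pi\!\frac{r^{3/2}}{\sqrt{1+r}}\bigg|_{r=1-(1-2M)\cos^2(\tau/2)}d\tau .$$

Both increase strictly with $M$. The modulus of the spacing therefore decreases strictly, so the redshift is monotone over the whole allowed range.

Since $A>0$, $\mathrm{Re}\,\omega_p$ eventually grows linearly in $p$ for every $M>0$. In [7] a rising real part was seen only at the larger masses, and it was tentatively linked to a double-peaked potential. It does not require a second peak. At small mass it is hard to see because $A\simeq3\pi M^2/2$ is small.

## VI. Remarks and future directions

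- One quantization law gives all QNMs of large modulus for the geometries of Table I.
- In the ultrastatic case the modes are known up to $O(\ln^2p/p^2)$, and they determine $n$ and $b_0$.
- The high-overtone redshift is the growth of the complex length $L$. For $n=2$ it is given by Eq. (13), and the subleading term determines the mass.

The results have limits. We have not bounded the radius of the exceptional disc or counted the modes inside it. In particular, we have not proved that the label $p$ always equals the ordinal overtone number. The identification of parameters is a statement about exact spectra, not an estimate of detectability. For $n\ge4$ and $|M|>b_0/4$, other singular points may produce further strings. That range and the polar sector remain open.

## Appendix A: The method

### A.1 A uniform formula for the Wronskian

Take points $x_\pm$ with $\pm\mathrm{Im}\,x_\pm>0$. Put $L=(x_+-x_-)/2$ and assume $\alpha=\arg L\in(0,\pi/2]$. Let $x_c$ be the real point of the segment $[x_-,x_+]$. With $\xi=\pm(x-x_\pm)$, define

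$$\mathcal D_\pm=\{x\neq x_\pm:\ \pm\mathrm{Im}\,x\ge0,\ \ \alpha-\pi\le\arg\xi\le\pi/2\}.$$

Appendix B verifies the following hypotheses for each row of Table I.

**(H1)** $V$ continues analytically from the real axis to $\mathcal D_\pm$, and $V=O(|x|^{-2})$ at infinity there.

**(H2)** $V=\rho(\rho-1)\xi^{-2}+U_\pm(\xi)$, with $U_\pm=O(|\xi|^{\delta-2})$ as $\xi\to0$. Here $\rho=\sigma\kappa$, $0<\kappa\le\frac12$ and $0<\delta\le1$. If $\alpha=\pi/2$, then $\kappa=\frac12$.

Put $\epsilon=|\omega|^{-\delta}$ if $\delta<1$, and $\epsilon=|\omega|^{-1}\ln|\omega|$ if $\delta=1$.

**Proposition.** *Under (H1) and (H2), uniformly as $\omega\to\infty$ in $\mathcal Q$,*

$$\frac{W}{2i\omega}=1+4\sin^2(\pi\kappa)\,e^{4i\omega L}+O\!\left(\epsilon\,(1+|e^{4i\omega L}|)\right).\tag{A1}$$

*Proof.* We construct $\psi_+$. The construction of $\psi_-$ is its image under $x\to-x$.

**Step 1: continuation in $\omega$.** Write $\omega=|\omega|e^{-i\theta}$. For $\arg\xi$ and $\vartheta$ in $[0,\pi/2]$, consider

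$$\chi(x)=1+\int_x^{x+e^{i\vartheta}\infty}\frac{e^{2i\omega(y-x)}-1}{2i\omega}\,V(y)\chi(y)\,dy .$$

By (H1), its Neumann series converges when $\mathrm{Im}(\omega e^{i\vartheta})\ge0$, $\omega\ne0$. The sum is analytic inside this half-plane and continuous up to its boundary. Cauchy's theorem, applied term by term, shows that different values of $\vartheta$ give the same function on overlaps. For $\vartheta=0$, $e^{i\omega x}\chi$ is $\psi_+$.

Thus $\psi_+$ continues to $\mathcal Q$. It is the solution asymptotic to $e^{i\omega x}$ on the ray $\arg\xi=\theta$.

**Step 2: comparison functions.** Put $\zeta=\omega\xi$, $\nu=\frac12-\rho$ and

$$u=\sqrt{\tfrac{\pi\zeta}2}\,e^{i\pi(2\nu+1)/4}H^{(1)}_\nu(\zeta),\qquad v=\sqrt{\tfrac{\pi\zeta}2}\,e^{-i\pi(2\nu+1)/4}H^{(2)}_\nu(\zeta).$$

These solve Eq. (3) with $U_+=0$. For $|\arg\zeta|\le\pi/2$, they equal $e^{\pm i\zeta}[1+O(1/\zeta)]$, and these expansions may be differentiated. The Hankel continuation formulas [16] give

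$$u(e^{-i\pi}s)=v(s)+S\,u(s),\qquad v(e^{-i\pi}s)=u(s),\qquad S=-2i\sin\pi\rho .\tag{A2}$$

**Step 3: the contour.** Let $\mathcal C$ consist of three pieces:

1. the ray $\arg\xi=\theta$, from infinity to $|\zeta|=1$;
2. the clockwise arc $|\zeta|=1$, ending at $\arg\xi=\alpha-\pi$;
3. the straight segment from there to $x_c$.

This contour lies in $\mathcal D_+$. On the segment, $s=e^{i\pi}\zeta$ has the fixed argument $\alpha-\theta\in[-\pi/2,\pi/2]$.

The function $Y=e^{-i\omega x_+}\psi_+$ satisfies

$$Y(\zeta)=u(\zeta)+\int_\infty^\zeta K(\zeta,\zeta')\frac{U_+}{\omega^2}Y(\zeta')\,d\zeta',\qquad K=\frac{u(\zeta)v(\zeta')-v(\zeta)u(\zeta')}{2i}.\tag{A3}$$

Whenever $\zeta'$ precedes $\zeta$ on $\mathcal C$,

$$|K|+|\partial_\zeta K|\le Ce^{|\mathrm{Im}\,\zeta|-|\mathrm{Im}\,\zeta'|}.$$

To see this, note that $u$, $v$ and their derivatives are bounded on the ray and the arc, and are $O(e^{|\mathrm{Im}\,\zeta|})$ on the segment. This settles every case except that of two points on the segment. There Eq. (A2) gives $K=[v(s)u(s')-u(s)v(s')]/2i$, which is $O(e^{|\mathrm{Im}(s-s')|})$, as is its derivative. Since $s$ and $s'$ lie on one ray, the bound follows.

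By (H1) and (H2), $\int_{\mathcal C}|\omega^{-2}U_+\,d\zeta|=O(\epsilon)$, uniformly in $\theta$. Gronwall's inequality applied to $e^{-|\mathrm{Im}\,\zeta|}|Y|$ now gives $Y-u=O(\epsilon e^{|\mathrm{Im}\,\zeta|})$, and likewise for the $\zeta$-derivative.

**Step 4: matching.** At $x_c$, put $s_\pm=\pm\omega(x_\pm-x_c)$. The functions $Y_\pm=e^{\mp i\omega x_\pm}\psi_\pm$ satisfy

$$Y_\pm=e^{-is_\pm}+Se^{is_\pm}+O(\epsilon e^{|\mathrm{Im}\,s_\pm|}),\tag{A4}$$

with the corresponding formula for $\dot Y_\pm=dY_\pm/ds_\pm$. Moreover,

$$W=-\omega e^{2i\omega L}\left(Y_-\dot Y_++\dot Y_-Y_+\right).$$

The numbers $s_\pm$ have the same argument and sum to $2\omega L$. Substituting Eq. (A4) gives Eq. (A1). ∎

**Proof of Theorem 1.** By Eq. (A1), any large zero satisfies $S^2e^{4i\omega L}=1+O(\epsilon)$. Hence $\omega L=\Lambda_p+O(\epsilon)$ for some integer $p$. This integer is positive, since $|\arg(\omega L)|\le\pi/2$.

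Conversely, for large $p$ a disc of fixed small radius about $\Lambda_p/L$ lies inside $\mathcal Q$. This is clear if $\alpha<\pi/2$. If $\alpha=\pi/2$, it holds because $\mathrm{Re}(\Lambda_p/L)=\ln2/(2|L|)>0$. Rouché's theorem gives exactly one zero in each disc, counted with multiplicity.

Finally, $Se^{2i\Lambda_p}=(-1)^p$. In a symmetric geometry each mode has a definite parity, and $s_\pm=\omega L$. Equation (A4) shows that the mode is nonzero at the throat for even $p$, and has nonzero derivative there for odd $p$. ∎

### A.2 The first correction

Near the roots, $\mathrm{Im}\,\zeta$ is bounded on $\mathcal C$. Equation (A3) has the form $Y=au+bv$, $Y_\zeta=au'+bv'$. At $x_c$,

$$a=1+O(\epsilon),\qquad b=\frac{i}{2\omega}\int_{\mathcal C}U_+u^2\,d\xi+O(\epsilon^2).$$

By Eq. (A2), the effect on $Y_\pm$ is an overall factor and the replacement $S\to S(1+\eta_\pm)$, where

$$\eta_\pm=\frac{i}{2S\omega}\int_{\mathcal C}U_\pm u^2\,d\xi+O(\epsilon^2).$$

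For bounded $\mathrm{Im}\,s$ we have $u'/u=i+O(s^{-2})$, $v'/v=-i+O(s^{-2})$ and

$$u/v=e^{2is}\left[1+i\rho(\rho-1)/s+O(s^{-2})\right].$$

The condition $W=0$ therefore becomes

$$\omega L=\Lambda_p+\frac i4(\eta_++\eta_-)-\frac{\rho(\rho-1)}4\left(\frac1{s_+}+\frac1{s_-}\right)+O(\epsilon^2).\tag{A5}$$

**Lemma.** *Let $\xi_c$ be the endpoint of $\mathcal C$, and let $s=e^{i\pi}\omega\xi_c$ have bounded imaginary part. For $0<\mathrm{Re}\,\gamma<2$, $\gamma\ne1$,*

$$\frac{i}{2S\omega}\int_{\mathcal C}\xi^{\gamma-2}u^2d\xi=\omega^{-\gamma}T(\gamma)+\frac i\omega\frac{\xi_c^{\gamma-1}}{\gamma-1}+O(|\omega|^{-2}).\tag{A6}$$

*For $\gamma=1$, the two explicit terms are replaced by*

$$\frac i\omega\left[\ln 2s-\frac{i\pi}2-\frac{\Psi(\rho)+\Psi(1-\rho)}2\right].\tag{A7}$$

*Proof.* For $\mathrm{Re}\,\gamma<1$, let $I=\int\zeta^{\gamma-2}u^2d\zeta$, taken from $+\infty$ to $e^{-i\pi}\infty$ below the origin. This is entire in $\nu$.

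For $2|\nu|<\gamma<1$ the contour can be collapsed onto the real axis. The standard Mellin transforms of $K_\nu^2$ and $J_\nu^2+Y_\nu^2$ [16] give

$$\int_0^\infty s^{\gamma-2}\{u^2,\,v^2,\,uv\}\,ds=P\left\{i^{\gamma-1},\ i^{1-\gamma},\ \frac{\cos\pi\nu}{\cos(\pi\gamma/2)}\right\},$$

where

$$P=\frac{\Gamma(\frac\gamma2)\Gamma(\frac\gamma2+\nu)\Gamma(\frac\gamma2-\nu)}{2\sqrt\pi\,\Gamma(\frac{1+\gamma}2)}.$$

Using Eq. (A2),

$$I=-\int_0^\infty s^{\gamma-2}\left[u^2+e^{-i\pi\gamma}(v+Su)^2\right]ds=4Pe^{-i\pi\gamma/2}\tan\tfrac{\pi\gamma}2\,\sin\pi(\tfrac\gamma2+\nu)\sin\pi(\tfrac\gamma2-\nu).$$

The reflection formula for $\Gamma$ gives $iI/(2S)=T(\gamma)$. This identity extends analytically in $\nu$ and $\gamma$.

Now subtract the part of $I$ beyond $\zeta_c=\omega\xi_c$. There $u(\zeta)^2=2S+g(s)$, with

$$g=v^2+S^2u^2+2S(uv-1),\qquad uv-1=O(s^{-2}).$$

The constant $2S$ gives the second term of Eq. (A6). After one integration by parts, the integral containing $g$ is $O(|\zeta_c|^{\mathrm{Re}\,\gamma-2})$, and it is analytic for $\mathrm{Re}\,\gamma<2$. This proves Eq. (A6) throughout the stated range.

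At $\gamma=1$ the two poles cancel, because

$$T(1+y)=-\frac iy-\frac i2\left[\Psi(\rho)+\Psi(1-\rho)-2\ln2-i\pi\right]+O(y).$$

Taking the limit gives Eq. (A7). ∎

## Appendix B: The complex tortoise coordinate

It suffices to check (H1) and (H2) on $\mathcal D_+$. In family I the result for $\mathcal D_-$ follows from $(l,M)\to(-l,-M)$, and in family II it follows from reflection.

We use the following covering argument twice. Let $\Phi$ be analytic in the upper half-plane $\mathbb H$, with $\Phi'\ne0$. Let $\Sigma$ be a simply connected open set that contains no limit value of $\Phi$ at the boundary of $\mathbb H$, including infinity. Then $\Phi$ is a proper local homeomorphism over $\Sigma$, hence a covering. Every local inverse of $\Phi$ therefore extends to all of $\Sigma$.

### B.1 Family I with $n=2$ and any $M$

Put $l=\tan w$, $z=e^{2iw}$ and $\beta=1+iM=1/\gamma$. Then $dx/dw=e^{\pi M-2Mw}\sec^2w$, and $V$ is an entire function of $w$, divisible by $\cos^2w$.

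Let $x_+$ be the value of $x$ at $w=i\infty$, and let $x_-=\bar x_+$. For $w\in\mathbb H$,

$$\xi=x-x_+=-2ie^{\pi M}e^{2i\beta w}J(z),\qquad J(z)=\int_0^1\frac{\tau^{iM}\,d\tau}{(1+z\tau)^2}.\tag{B1}$$

At $w=0$ the coordinate $x$ is real, and $2\,\mathrm{Re}\,J(1)=\Gamma(1+iM)\Gamma(1-iM)$. Hence

$$L=i\,\mathrm{Im}\,x_+=ie^{\pi M}\frac{\pi M}{\sinh\pi M},$$

as in Table I.

**No zeros of $\xi$.** Consider

$$Q(z)=(1+z)^2J(z)=\frac{2i\xi}{dx/dw}.$$

It is analytic in the unit disc. It is continuous on the closed disc, with $Q(-1)=0$, because $J=O(|1+z|^{-1})$. For real $w\in(-\frac\pi2,\frac\pi2)$,

$$\mathrm{Re}\,Q=\frac{2\,\mathrm{Im}\,x_+}{dx/dw}>0 .$$

The minimum principle gives $\mathrm{Re}\,Q>0$ in the disc. Thus $\ln J$ is analytic with bounded imaginary part, and

$$\Phi(w)=\ln\xi=\ln(2e^{\pi M})-\tfrac{i\pi}2+2i\beta w+\ln J(z)\tag{B2}$$

is analytic in $\mathbb H$, with $\Phi'=2i/Q\neq0$.

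**Boundary values.** For $\mathrm{Im}\,w\ge1$, $\Phi-2i\beta w$ is bounded. For $\mathrm{Im}\,w\le1$, $\mathrm{Im}\,\Phi-2\,\mathrm{Re}\,w$ is bounded. So $w$ stays bounded whenever $\Phi$ does. At the poles $w=\frac\pi2+k\pi$ we have $\mathrm{Re}\,\Phi\to+\infty$.

The finite boundary values of $\Phi$ are therefore the curve $\ln(\mathbb R-x_+)$, which lies in $-\pi<\mathrm{Im}\,\Phi<0$, and its translates by $2\pi i\beta k$. None of them meets

$$\Sigma=\{\ln\xi:\ \mathrm{Im}\,x>0,\ |\arg\xi|<\pi\}.$$

The covering argument continues $w(x)$, and hence $V$, to $\mathcal D_+$.

**Behaviour at the ends.** As $x\to\infty$ in $\mathcal D_+$, the same bounds force $w$ to approach a pole. Then $\cos w=O(1/|x|)$, which proves (H1). As $\xi\to0$, they force $\mathrm{Im}\,w\to\infty$, and Eq. (B2) gives

$$z=\left(\tfrac i2\beta e^{-\pi M}\xi\right)^\gamma[1+O(z)].\tag{B3}$$

Here $\arg(i\xi)=0$ on the segment towards $x_c$.

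We have $\xi\,\partial_\xi=Qz\,\partial_z$, $R^2\propto\xi/Q$ and $\xi^2N/R^2=-zQ^2/(1+z)^2$. Also $Q=\gamma+2\gamma^2z/(1+\gamma)+O(z^2)$. Substitution in Eq. (3), with $\rho=\sigma/2$, gives

$$\xi^2V=\rho(\rho-1)-\gamma^2\left[\lambda+\frac{1-\sigma+\sigma\gamma}{1+\gamma}\right]z+O(z^2).\tag{B4}$$

This is (H2), with $\kappa=\frac12$ and $\delta=\mathrm{Re}\,\gamma$.

### B.2 Family I with $n\ge4$ and $|M|\le1/4$

Put $\phi=\pi/n$, $l_0=e^{i\phi}$ and $x_\pm=x(\pm l_0)$. Then $L=\frac12\int_{-l_0}^{l_0}e^{-f}dl$, which is the value in Table I.

A straight line of direction $\vartheta$ in the $x$-plane is a trajectory of $dl/d\tau=e^{i\vartheta}e^{f}$. Its direction in the $l$-plane is $\vartheta+\mu(l)$, where

$$\mu(l)=\mathrm{Im}\,f=M\ln\frac{|l+i|}{|l-i|}=M\,\mathrm{artanh}\frac{2\,\mathrm{Im}\,l}{1+|l|^2}.$$

We use the bound $\mathrm{artanh}(\sin\varphi)\le1.13\,\varphi$ for $0\le\varphi\le\pi/4$, which follows from convexity.

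**The strip $|\mathrm{Im}\,l|\le\sin\phi$.** On the diameter $[-l_0,l_0]$ we have $|\mu|<0.29\phi$, so $0.71\phi<\alpha<1.29\phi$. In the whole strip, $|\mu|<0.57\phi$. Hence $0.14\phi<\alpha+\mu<\pi/2$ there.

It follows that trajectories of direction $\alpha$ cross the strip upwards. Also, $\mathrm{Im}(e^{-i\alpha}x)$ is constant along them and strictly decreasing along horizontal lines. Since it takes the same value at $\pm l_0$, one trajectory joins these two points.

Trajectories starting on the real axis to the right of that one leave the strip at points $l_0+\tau$, $\tau>0$. The open strip contains no zero of $1+l^n$.

**The outer region.** Let $\mathcal G$ be the region outside the unit disc bounded by three curves:

- the half-line $[1,\infty)$;
- the arc $e^{i\varphi}$, $0\le\varphi\le\pi/4$;
- the tangent half-line leaving $e^{i\pi/4}$ in the direction $3\pi/4$.

Its interior contains the points $l_0+\tau$ and no singular point. The functions $e^{\pm f}$ are bounded on it.

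For $0<\vartheta\le\pi/2$, no trajectory from the interior can reach the boundary. On the real axis the flow points upwards. On the arc, $|\mu|<0.29\varphi$ for $\varphi>0$, so $|\vartheta+\mu-\varphi|<\pi/2$. On the tangent, $|l-i|\ge1-2^{-1/2}$, so $|\mu|\le\frac14\ln7.83<\pi/4$ and $|\vartheta+\mu-\pi/4|<\pi/2$. The estimate on the arc also shows that trajectories starting at $l_0$ enter the interior.

**Continuation.** Lines of direction $\alpha$ from $[x_c,\infty)$ sweep out one part of $\mathcal D_+$. Vertical lines from the ray $x_++e^{i\alpha}[0,\infty)$ sweep out the rest. The corresponding trajectories exist for all times and define a continuous local inverse of $x(l)$. This inverse is therefore analytic, and it meets no singular point in $\mathcal D_+$.

Since $|x|\le C(1+|l|)$ and $V=O(l^{-2})$, (H1) holds. Near $l_0$, $R$ is $\xi^{1/n}$ times a nonvanishing analytic function. So (H2) holds with $\kappa=1/n$ and $\delta=1$.

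### B.3 Family II

For $r\in\mathbb H$,

$$x(r)=\int_1^r\frac{y^{3/2}\,dy}{\sqrt{(y-2M)(y^2-1)}}$$

is a Schwarz–Christoffel integral. As $r$ decreases along the real axis, $x$ runs from $+\infty$ to $0$, up to $iB$, and right to $x_+=A+iB$, which it reaches at $r=0$. It then runs vertically down until $r=-1$, and finally left to $-\infty$. We take $x_-=-x_+$.

Near $r=0$, $\xi=x-x_+$ is $r^{5/2}$ times a nonvanishing analytic function. At infinity, $x\sim r$.

Follow $\arg\xi$ around the boundary of $\mathbb H$. It rises from $-\pi$ to $0$ along $r>0$, to $\pi$ along a large semicircle, and to $3\pi/2$ along $r<0$. It returns to $-\pi$ along a small semicircle around $r=0$. The net change is zero, so $\xi$ has no zero in $\mathbb H$.

Thus $\Phi=\ln\xi$ is analytic, with $\Phi'\ne0$. Its boundary values avoid

$$\Sigma=\{\ln\xi:\ \mathrm{Re}\,x>0,\ \mathrm{Im}\,x>0,\ |\arg\xi|<\pi\}.$$

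The covering argument continues $r(x)$ to $\mathcal D_+$.

The potential is rational in $r$, has its only pole at $r=0$, and is $O(r^{-2})$ at infinity. This gives (H1). Near $x_+$, $r$ is an analytic function of $\xi^{2/5}$ with a simple zero, and $N/R^2=O(\xi^{-6/5})$. Hence (H2) holds with $\kappa=\delta=2/5$.

## Appendix C: Evaluation of the corrections

### C.1 Proof of Theorem 2

Here $x=l$, $L=l_0=e^{i\pi/n}$, $\eta_+=\eta_-=\eta$ and $s_\pm=\Lambda:=\omega l_0$. Expanding the potential at $l_0$ gives

$$U=\frac{c}{l_0\xi}+c'\xi^{-2/n}+\tilde U .$$

For $n\ge4$, $c=(n-1)/n^2$ and $c'\omega^{2/n-2}=\lambda n^{-2/n}\Lambda^{2/n-2}$. For $n=2$, $c=(1+2\lambda)/4$ and we set $c'=0$.

The remainder $\tilde U$ is bounded, tends to zero at infinity, and has an integrable derivative on $\mathcal C$. The function $u^2$ on the ray, and $u^2-2S$ on the segment, have bounded primitives in $\zeta$. Integration by parts therefore gives

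$$\int_{\mathcal C}\tilde Uu^2d\xi=2S\int_0^{\xi_c}\tilde U\,d\xi+O(1/|\omega|).$$

Combining this with Eqs. (A5)–(A7) yields Eq. (8), with the stated $E$ and

$$d_p=\rho(\rho-1)+c\left[\ln2\Lambda_p-\frac{i\pi}2-\frac{\Psi(\rho)+\Psi(1-\rho)}2\right]-\mathcal I,\tag{C1}$$

where

$$\mathcal I=\int_0^1\left[l_0^2V(l_0y)-\frac{\rho(\rho-1)}{(1-y)^2}+\frac{c}{1-y}\right]dy .$$

To evaluate $\mathcal I$, write

$$l_0^2V=\lambda l_0^2(1-y^n)^{-2/n}+h'+h^2,\qquad h=-\frac{\sigma y^{n-1}}{1-y^n}.$$

One integration by parts gives

$$\int_0^Y(h'+h^2)\,dy=\left(\frac1n-\sigma\right)\frac{Y^{n-1}}{1-Y^n}-\frac{n-1}n\int_0^Y\frac{y^{n-2}dy}{1-y^n}.$$

As $Y\to1$, the last integral equals $-\frac1n[\ln(n(1-Y))+\gamma_E+\Psi(1-\frac1n)]+o(1)$. Hence

$$\mathcal I=\frac{3-n}2\rho(\rho-1)+\frac{n-1}{n^2}\left[\ln n+\gamma_E+\Psi(1-\tfrac1n)\right]+\lambda\mathcal I_1 ,$$

with

$$\mathcal I_1=l_0^2\,\frac{\Gamma(\frac1n)\Gamma(1-\frac2n)}{n\Gamma(1-\frac1n)}\quad(n\ge4),\qquad \mathcal I_1=-\tfrac12\ln2\quad(n=2).$$

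Finally, use

$$n^2\rho(\rho-1)=1-\sigma n,\qquad \Psi(\rho)+\Psi(1-\rho)=\Psi(\tfrac1n)+\Psi(1-\tfrac1n)+(1-\sigma)n .$$

Equation (C1) then reduces to Eqs. (9) and (10). ∎

As a check, $d_p$ is independent of $\sigma$ when $\lambda=0$. It must be, because the potentials $R''/R$ and $R(1/R)''$ are Darboux partners.

### C.2 Proof of Theorem 3

By Eqs. (B3) and (B4), $U_+=c\,\xi^{\gamma-2}+\tilde U$. The remainder is $O(|\xi|^{2\delta-2})$ near zero and is integrable at infinity. With $\Lambda=\omega L$,

$$c\,\omega^{-\gamma}=-\gamma^2\left[\lambda+\frac{1-\sigma+\sigma\gamma}{1+\gamma}\right]e^{i\pi\gamma}\left(\frac{\pi M\beta}{2\Lambda\sinh\pi M}\right)^\gamma .$$

The contribution of $\tilde U$ to $\eta_+$ is $O(p^{-2\delta}+p^{-1}\ln p)$. By Eq. (A6), $\eta_+=c\,\omega^{-\gamma}T(\gamma)$ to the same accuracy.

For $\rho=\frac12$,

$$T(\gamma)=-\frac{\pi^{3/2}}2\,e^{-i\pi\gamma/2}\,\frac{\Gamma(\frac{1-\gamma}2)}{\Gamma(1-\frac\gamma2)^3}.$$

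For $\rho=-\frac12$ this is multiplied by $\gamma/(2-\gamma)=1/(1+2iM)$. Since $\Lambda=\pi p/2+O(1)$, we obtain $\frac i4\eta_+=G(M)p^{-\gamma}$ up to the stated error. The term $\eta_-$ follows from $M\to-M$. Equation (A5) now gives Eq. (14).

The square bracket in Eq. (15) has positive real part. The Gamma factors are finite and nonzero, since $\gamma$ is not real. So $G(M)\ne0$.

Under $M\to-M$, every nonconstant factor of $G$ except $e^{i\pi\gamma/2}$ is complex conjugated. Therefore

$$|G(M)/G(-M)|=e^{\pi M/(1+M^2)}\neq1 .$$

The two corrections cannot cancel, and $|\omega_pL-\Lambda_p|$ lies between positive multiples of $p^{-\delta}$ for large $p$. This proves Eq. (16) for $M\ne0$. For $M=0$ it follows from Eq. (10).

The limiting spacing of the spectrum gives $L=ib_0/Z(M/b_0)$. Equation (16) then gives $M/b_0$ for $M\ge0$. Together they fix $b_0$ and $M$. ∎
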